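\documentclass[leqno,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\textit{\roman*}),font=\normalfont,itemsep=0em}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\mathrm{K}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}

\begin{document}

\title[A$_\infty$ deformations of arc algebras via Grassmannians]{A$_\infty$ deformations of extended Khovanov arc algebras and the cohomology of Grassmannians}
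\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmeier and Wang proved that for $m,n\geq 2$ the Hochschild cohomology group $\HH^2_{2mn-6}$ of the extended Khovanov arc algebra $\K_m^n$ is one-dimensional and gives rise to a nontrivial A$_\infty$ deformation. This disproved a conjecture of Stroppel.

We give a short proof of their theorem. The Koszul dual of $\K_m^n$ has the cohomology ring of a Grassmannian as a corner. Poincar\'e duality moves the computation from degree $2mn-6$ to degree $6$, where it concerns only the first two Chern classes and is the same for all $m$ and $n$. We also show that the deformation can be chosen to have a single higher product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The extended Khovanov arc algebras $\K_m^n$ of Stroppel \cite{Str09} and Chen and Khovanov \cite{CK14} are finite-dimensional graded algebras with a basis of planar diagrams. They enlarge the algebras behind Khovanov's tangle invariant \cite{Kho02}. Brundan and Stroppel \cite{BS11a,BS10,BS11b} proved that they are quasi-hereditary and Koszul, and that they describe blocks of parabolic category $\mathcal O$, or equivalently perverse sheaves on the Grassmannian $\Gr(m,m+n)$. Mak and Smith \cite{MS22} later found them in Fukaya--Seidel categories. There $\K_m^n$ first appears as the cohomology of an A$_\infty$ algebra whose formality has to be proved.

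Formality would be automatic if certain bigraded Hochschild cohomology groups vanished. Write $\HH^2_q$ for the group represented by cochains with $q+2$ arguments and of degree $-q$. The part of Stroppel's conjecture which concerns higher products is the following.

\begin{conjecture}[{\cite[Conj.~2.7]{Str10}}]\label{conj}
$\HH^2_q(\K_m^n,\K_m^n)=0$ for all $q>0$.
\end{conjecture}

For $\min(m,n)=1$ this holds by a result of Seidel and Thomas \cite[Lem.~4.21]{ST01}. Barmeier and Wang \cite{BW} showed that it fails in every other case. The purpose of this article is to give a short proof of their result.

\begin{theorem*}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $m,n\geq2$. Over any field of characteristic $0$:
\begin{enumerate}
\item $\dim\HH^2_{2mn-6}(\K_m^n,\K_m^n)=1$.
\item The graded algebra $\K_m^n$ is not intrinsically formal.
\item There is a nontrivial A$_\infty$ deformation of $\K_m^n$ whose only higher product is $m_{2mn-4}$. It is given on the generators by the explicit formula \eqref{eq:formula}, which determines it up to A$_\infty$ isomorphism.
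\end{enumerate}
\end{theorem*}

The formula in (\textit{iii}) is that of \cite{BW}, with a freer choice of path. There the other higher products are stated to vanish on the generators; here they vanish identically.

The proof in \cite{BW} finds all relations of $\K_m^n$ and of its Koszul dual $A$, constructs a reduction system for $A$, and checks the diamond condition using Kazhdan--Lusztig polynomials. It then determines a linear system of $11$ equations in up to $30$ unknowns by rewriting paths of length $2mn-4$. Grimont \cite{Gri} has adapted this method to type $D$. We know of no other proof of the theorem.

Our starting point is that $A$ has an idempotent $e$ for which $H=eAe$ is the cohomology ring of $\Gr(m,m+n)$. The Chern classes $c_1,c_2\in H$ have degrees $2$ and $4$, and the class of a point has degree $2mn$. A deformation in which
\[
c_1c_2-c_2c_1=t\,[\mathrm{pt}]
\]
therefore has degree $2mn-6$. This accounts for the degree in the theorem. It also accounts for the hypothesis $m,n\geq2$, which says that $c_1^2$ and $c_2$ are linearly independent.

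The proof has three steps. First, we identify the dual of $\HH^2_{2mn-6}$ with a homology group in degree $6$ (Proposition \ref{prop:dual}). Solving the equation $[c_1,\xi]=[c_2,\eta]$ then shows that its dimension is at most one (\S\ref{sec:upper}). Second, we construct a cocycle which vanishes on an ideal containing its values, so that it is an A$_\infty$ structure as it stands (\S\ref{sec:cocycle}). Third, we show that this cocycle is not a coboundary, because it destroys the commutativity of $H$ (\S\ref{sec:nontrivial}). No list of relations and no basis of $A$ is needed, and only one product of arc diagrams is computed.

We use no result of \cite{BW}. Apart from standard facts on Koszul algebras and Schubert varieties, the inputs are the structure theorems of Brundan and Stroppel and the classical description of $A$ by intersection cohomology \cite{Soe90,Gin91,BGS96}. They are stated in Theorems \ref{thm:BS} and \ref{thm:geometry}. Several general devices are also borrowed. The comparison of the Hochschild cohomology of Koszul-dual algebras is due to Buchweitz and Keller \cite{Kel03} and is used in \cite{BW} as well; we need only its elementary additive form. Lemma \ref{lem:dualA} is an instance of a bimodule isomorphism studied by Fang and Koenig \cite{FK11} (see \cite{Mar} for other results on the Hochschild cohomology of such algebras). The passage to a quotient by a heredity ideal is as in \cite{PX06}, and \S\ref{sec:ainfty} is obstruction theory in the manner of Kadeishvili \cite{Kad88}.

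\section{Extended Khovanov arc algebras}

Throughout, $\Bbbk$ is a field of characteristic $0$ and $m,n\geq2$. We put $d=mn$ and $\K=\K_m^n$. From now on a single subscript on a graded space denotes the degree.

\subsection{Weights and arc diagrams}

We follow \cite{BS11a}. A \emph{weight} is a word in $m$ letters $\dn$ and $n$ letters $\up$. Let $\ell(\lambda)$ be the number of pairs consisting of a $\dn$ and a $\up$ to its right in the weight $\lambda$. It ranges from $0$, for the highest weight $\up^n\dn^m$, to $d$, for the lowest weight $\omega=\dn^m\up^n$.

The cup diagram $\underline\lambda$ is obtained by matching the letters $\dn$ and $\up$ of $\lambda$ like opening and closing brackets, joining matched positions by cups, and attaching rays to the others. Its mirror image is the cap diagram $\overline\lambda$. A triple $\underline\kappa\lambda\overline\mu$ is an \emph{arc diagram} if $\lambda$ labels the two ends of each cup and cap differently, and if no $\dn$ stands to the left of a $\up$ among the rays of $\underline\kappa$ or among those of $\overline\mu$. Its degree is the number of cups and caps which are clockwise, i.e.\ have $\up$ at the left end.

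The arc diagrams form a basis of the graded algebra $\K$. The diagrams $e_\lambda=\underline\lambda\lambda\overline\lambda$ are orthogonal idempotents spanning $S=\K_0$, and $\underline\kappa\lambda\overline\mu\in e_\kappa\K e_\mu$. Reflection of diagrams is an anti-automorphism. Products are computed by stacking two diagrams and performing one surgery for each cup--cap pair in the middle \cite[\S6]{BS11a}, and the structure constants are integers. We need just two of the surgery rules: two anticlockwise circles merge to an anticlockwise circle, and an anticlockwise circle and a line merge to a line.

\begin{theorem}[{\cite[\S5]{BS11a}, \cite[Thm.~5.6]{BS10}}]\label{thm:BS}
The algebra $\K$ is Koszul. It is quasi-hereditary for the Bruhat order on weights, whose greatest element is $\up^n\dn^m$.
\end{theorem}

\subsection{The quiver near the highest weight}

Let $Q$ be the quiver whose vertices are the weights and whose arrows $\kappa\to\mu$ are the arc diagrams $\underline\kappa\lambda\overline\mu$ of degree $1$. We compose paths from left to right.

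To \emph{flip} a cup of $\lambda$ is to exchange the letters at the two ends of a cup of $\underline\lambda$. If this produces $\mu$, then $\underline\lambda\mu\overline\mu$ and its reflection are arrows $\lambda\to\mu$ and $\mu\to\lambda$. By the definition of the degree there are no other arrows. A flip lowers $\ell$ by the distance between the ends of the cup, which is odd. So the length of a path from $\lambda$ to $\mu$ has the parity of $\ell(\lambda)+\ell(\mu)$.

A \emph{descending chain} is a path along which $\ell$ increases by $1$ at each step, and an \emph{ascending chain} is the reverse of such a path. Every weight is joined to $\omega$ by a descending chain: for instance, keep replacing the leftmost subword $\up\dn$ by $\dn\up$.

Five weights will be named. Omitting $\up^{n-2}$ on the left and $\dn^{m-2}$ on the right, they are
\[
\sigma_0=\up\up\dn\dn,\quad
\sigma_1=\up\dn\up\dn,\quad
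\sigma_2=\dn\up\up\dn,\quad
\sigma_3=\dn\up\dn\up,\quad
\sigma_4=\dn\dn\up\up .
\]
We have $\ell(\sigma_i)=i$, and $\sigma_0\to\dotsb\to\sigma_4$ is a descending chain. Flipping the outer cup of $\sigma_4$ gives $\sigma_1$. We write $e_i=e_{\sigma_i}$ and $e=e_0$, and we name three arrows:
\[
y\colon\sigma_0\to\sigma_1,\qquad x\colon\sigma_1\to\sigma_0,\qquad g\colon\sigma_4\to\sigma_1 .
\]

\begin{lemma}\label{lem:diagrams}
\leavevmode
\begin{enumerate}
\item\label{it:top} The only arrows at $\sigma_0$ are $x$ and $y$. Moreover $e\K e=\Bbbk e$, $e\K_2=e\K_2e_4$ and $\K_2e=e_4\K_2e$.
\item\label{it:square} The only paths of length $2$ from $\sigma_4$ to $\sigma_2$ are those through $\sigma_3$ and through $\sigma_1$. The first is nonzero in $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:top} Since $\underline{\sigma_0}$ consists of rays, an arc diagram in $e\K$ has the form $\underline{\sigma_0}\sigma_0\overline\mu$. Its caps are clockwise and are nested around the unique subword $\up\dn$ of $\sigma_0$. If the degree is $k$, then $\mu=\up^{n-k}\dn^k\up^k\dn^{m-k}$, which for $k=0,1,2$ is $\sigma_0,\sigma_1,\sigma_4$. Reflection gives the statements about $\K e$.

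\ref{it:square} Let $\nu$ be the middle vertex. If $\nu$ arises by flipping a cup of $\sigma_4$, then it is $\sigma_3$ or $\sigma_1$. Otherwise $\ell(\nu)>4$, so $\sigma_4$ and $\sigma_2$ arise by flipping two different cups of $\nu$. They would then differ in four positions, but they differ in two.

The path through $\sigma_3$ is the product $(\underline{\sigma_4}\sigma_3\overline{\sigma_3})(\underline{\sigma_3}\sigma_2\overline{\sigma_2})$. In the four displayed positions, the first factor is one anticlockwise circle, and the second consists of an anticlockwise circle and a line. One surgery merges the two circles and the other merges the result with the line. So the product is an arc diagram.
\end{proof}

\section{The Koszul dual and the Grassmannian}

\subsection{The quadratic dual}

Give $\Bbbk Q$ the bilinear form $\langle-,-\rangle$ for which the paths are orthonormal, and let $Q_i$ be the set of paths of length $i$. Since $\K$ is Koszul, $\K=\Bbbk Q/(I)$ for an $S$-subbimodule $I\subset\Bbbk Q_2$. Its Koszul dual is
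\[
A=\Bbbk Q/(R),\qquad R=I^\perp\subset\Bbbk Q_2 ,
\]
which is again Koszul \cite[\S2.9]{BGS96}. Reversal of paths preserves $I$ and hence $R$. So it is an anti-automorphism of $A$, and we need not distinguish $A$ from its opposite.

The space $e_\lambda Re_\mu$ is dual to $e_\lambda\K_2e_\mu$, and a path of length $2$ which is nonzero in $\K$ occurs in some element of $R$. Lemma \ref{lem:diagrams} therefore gives
\begin{gather}
eR=eRe_4,\label{eq:eR}\\
(\sigma_4\to\sigma_3\to\sigma_2)\in\Bbbk\cdot(\sigma_4\to\sigma_1\to\sigma_2)\quad\text{in }A.\label{eq:square}
\end{gather}

\subsection{Intersection cohomology}

In this subsection $\Bbbk=\CC$. Let $X=\Gr(m,m+n)$, which has dimension $d$. Its Schubert varieties $X_\lambda$ are indexed by the weights, with inclusion corresponding to the Bruhat order and $\operatorname{codim}X_\lambda=\ell(\lambda)$. Let $\IC_\lambda$ be the intersection complex of $X_\lambda$, normalised to be perverse.

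\begin{theorem}\label{thm:geometry}
\leavevmode
\begin{enumerate}
\item\label{it:ext} There are isomorphisms $e_\lambda A_je_\mu\simeq\Hom_{\mathrm D^b(X)}(\IC_\mu,\IC_\lambda[j])$ which turn the product of $A$ into composition.
\item\label{it:erw} Hypercohomology induces an isomorphism
\[
\textstyle\bigoplus_j\Hom_{\mathrm D^b(X)}(\IC_\mu,\IC_\lambda[j])\simeq\Hom_{\mathrm H^*(X)}(\IH^*(X_\mu),\IH^*(X_\lambda)).
\]
\end{enumerate}
\end{theorem}

For \ref{it:ext}, finite-dimensional $\K$-modules are equivalent to Schubert-constructible perverse sheaves on $X$ by \cite[Thm.~1.1]{BS11b} and \cite[\S3.5]{BGS96}. The $\Ext$-algebra of the simple objects is the quadratic dual \cite[\S2.10]{BGS96} and can be computed in $\mathrm D^b(X)$ \cite[\S3.3]{BGS96}. Part \ref{it:erw} is Soergel's Erweiterungssatz \cite{Soe90} in the form proved by Ginzburg \cite[Thm.~1.1]{Gin91}.

Since $\IC_{\sigma_0}=\CC_X[d]$, we obtain
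\[
H:=eAe=\mathrm H^*(X),\qquad e_\lambda A_je=\IH^{j-\ell(\lambda)}(X_\lambda).
\]
The ring $H$ is commutative and concentrated in even degrees. Let $c_1,c_2$ be the first two Chern classes of the tautological bundle. Then $c_1$ is a basis of $H_2$, and $c_1^2,c_2$ is a basis of $H_4$ because $m,n\geq2$.

The space $e_\lambda Ae$ vanishes below degree $\ell(\lambda)$. In that degree it is spanned by the unit class $v_\lambda\in\IH^0(X_\lambda)$. We write $u_\lambda\in eAe_\lambda$ for the reverse of $v_\lambda$. Let $\int\colon H\to\CC$ be integration over $X$. By Poincar\'e--Verdier duality the pairing
\begin{equation}\label{eq:poincare}
eAe_\lambda\times e_\lambda Ae\to\CC,\qquad(u,v)\mapsto\textstyle\int uv
\end{equation}
is perfect.

\begin{lemma}\label{lem:dualA}
The pairing $(a,v\otimes u)\mapsto\int uav$ between $e_\lambda Ae_\mu$ and $e_\mu Ae\otimes_HeAe_\lambda$ is perfect. In particular, $e_\lambda A_je_\mu=0$ if $j+\ell(\lambda)+\ell(\mu)>2d$.
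\end{lemma}

\begin{proof}
As $H$ is commutative, \eqref{eq:poincare} identifies $e_\lambda Ae$ with $(eAe_\lambda)^*$ as a right $H$-module. By Theorem \ref{thm:geometry} and adjunction,
\[
e_\lambda Ae_\mu\simeq\Hom_H(e_\mu Ae,e_\lambda Ae)\simeq(e_\mu Ae\otimes_HeAe_\lambda)^* .
\]
The tensor product vanishes below degree $\ell(\lambda)+\ell(\mu)$, and $\int$ vanishes outside degree $2d$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The following elements of $A$ are nonzero:
\begin{enumerate}
\item\label{it:lefschetz} $v_\lambda c_1$ and $c_1u_\lambda$, for $\lambda\neq\omega$;
\item\label{it:hy} $hy$, for $0\neq h\in H_4$;
\item\label{it:chain} any descending chain from $\sigma_0$ to $\omega$ followed by any ascending chain from $\omega$ to $\sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:lefschetz} The class $-c_1$ is ample and $\dim X_\lambda>0$, so $v_\lambda c_1\neq0$ by hard Lefschetz. Reversal preserves $H_2=\CC c_1$, so also $c_1u_\lambda\neq0$.

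\ref{it:hy} Every path of positive length from $\sigma_0$ begins with $y$. So $hy=0$ implies $hH_{2d-4}=0$, and then $h=0$ by Poincar\'e duality.

\ref{it:chain} Let $\alpha\colon\mu\to\lambda$ be an arrow with $\ell(\mu)=\ell(\lambda)+1$. We claim that $\alpha v_\lambda\neq0$. Let $k=\dim X_\lambda$ and let $i$ be the inclusion of the divisor $X_\mu\subset X_\lambda$. By adjunction, $\alpha$ is a nonzero morphism $i^*\IC_\lambda[-1]\to\IC_\mu$. Its source lies in perverse degrees $\leq0$ and its target is simple, so it is surjective on zeroth perverse cohomology. Restricting to the open cell of $X_\mu$, we see that $\alpha$ induces a nonzero map of stalks $\mathcal H^{-k}(\IC_\lambda)\to\mathcal H^{1-k}(\IC_\mu)$ there. Schubert varieties are normal, so $\mathcal H^{-k}(\IC_\lambda)$ is the constant sheaf on $X_\lambda$, generated by $v_\lambda$. This proves the claim.

By induction, every ascending chain from $\omega$ to $\sigma_0$ spans the one-dimensional space $e_\omega Ae=\IH^*(\mathrm{pt})$. By reversal, every descending chain from $\sigma_0$ to $\omega$ spans $eAe_\omega$. Now apply \eqref{eq:poincare}.
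\end{proof}

\section{Hochschild cohomology and deformations}

\subsection{Bigraded Hochschild cohomology and Koszul complexes}\label{sec:koszul}

Unadorned tensor products of bimodules are over $S$. Let $N$ be a graded $\K$-bimodule. As $S$ is a product of copies of $\Bbbk$, Hochschild cohomology is computed by the \emph{normalised} cochains, i.e.\ the $S$-bimodule maps $\K_{>0}^{\otimes i}\to N$. We view these as cochains on $\K$ which vanish when an argument lies in $S$. The group $\HH^p_q(\K,N)$ is the cohomology at the cochains of arity $p+q$ and degree $-q$.

Let $I_i$ be the orthogonal complement in $\Bbbk Q_i$ of the ideal $(R)$, and let $R_i$ be that of $(I)$. Thus $I_i$ is dual to $A_i$ and $R_i$ is dual to $\K_i$. By Koszulity, $\K\otimes I_\bullet\otimes\K$ and $A\otimes R_\bullet\otimes A$ are projective bimodule resolutions of $\K$ and $A$, and they are subcomplexes of the normalised bar resolutions (see \cite{Pri70} and \cite[\S2]{BGS96}). Restricting cochains to $I_\bullet$ therefore identifies $\HH^p_q(\K,N)$ with the $p$th cohomology of a complex with terms
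\begin{equation}\label{eq:koszul}
C^p_q(N)=\Hom_{S\text{-}S}(I_{p+q},N_p)=\bigoplus_{\lambda,\mu}e_\lambda A_{p+q}e_\mu\otimes_\Bbbk e_\lambda N_pe_\mu .
\end{equation}
For even $q$ the differential is the following sum over the arrows $\alpha$ of $Q$:
\begin{equation}\label{eq:delta}
\delta(a\otimes b)=\sum_\alpha\bigl(\alpha a\otimes\alpha b-(-1)^pa\alpha\otimes b\alpha\bigr).
\end{equation}
For $N=\K$ this formula is symmetric in $A$ and $\K$, since $a$ and $b$ have degrees of the same parity. So if we read $a\otimes b$ as the map $\rho\mapsto\langle b,\rho\rangle a$, then
\begin{equation}\label{eq:symmetric}
C^\bullet_q(\K)=\Hom_{S\text{-}S}(R_\bullet,A_{\bullet+q})
\end{equation}
is also the complex of $A$-bimodule maps $A\otimes R_\bullet\otimes A\to A$ of degree $q$.

\begin{remark}\label{rem:field}
The algebras $\K$ and $A$ and the complex $C^\bullet_q(\K)$ are defined over $\mathbb Q$. Hence the dimensions of $e_\lambda A_je_\mu$ and $\HH^p_q(\K,\K)$ do not depend on $\Bbbk$. Neither does the question whether a given rational cochain is a coboundary. All three can be determined over $\CC$.
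\end{remark}

\subsection{Hochschild cohomology under Poincar\'e duality}

Let $\Bbbk=\CC$. Multiplying the Koszul resolution of $A$ by $e$ on both sides gives an exact sequence of graded $H$-bimodules
\begin{equation}\label{eq:P}
\dotsb\xrightarrow{\ \partial\ }P_1\xrightarrow{\ \partial\ }P_0\xrightarrow{\ \pi\ }H\longrightarrow0,
\qquad P_p=eA\otimes R_p\otimes Ae,
\end{equation}
where $\pi$ is multiplication and the grading is by total path length. Write $[h,\xi]=h\xi-\xi h$, and let $[H,P_\bullet]$ be the subcomplex spanned by these commutators.

\begin{proposition}\label{prop:dual}
For even $q$, the space $\HH^p_q(\K,\K)$ is dual to the part of degree $2d-q$ of the $p$th homology of $P_\bullet/[H,P_\bullet]$.
\end{proposition}

\begin{proof}
We have
\[
P_p/[H,P_p]=\bigoplus_{\lambda,\mu}e_\lambda R_pe_\mu\otimes_\CC(e_\mu Ae\otimes_HeAe_\lambda).
\]
By Lemma \ref{lem:dualA}, its part of degree $2d-q$ is dual to $\Hom_{S\text{-}S}(R_p,A_{p+q})$ under the pairing $(\varphi,u\otimes\rho\otimes v)\mapsto\int u\varphi(\rho)v$. The differentials $\delta$ and $\partial$ are adjoint, because by \eqref{eq:symmetric} both are induced by the differential of $A\otimes R_\bullet\otimes A$.
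\end{proof}

\subsection{From cocycles to \texorpdfstring{A$_\infty$}{A-infinity} deformations}\label{sec:ainfty}

An \emph{A$_\infty$ deformation} of $\K$ is an A$_\infty$ structure $(m_i)$ on $\K$ for which $m_1=0$ and $m_2$ is the given product. It is \emph{trivial} if it is A$_\infty$-isomorphic to $\K$, and $\K$ is \emph{intrinsically formal} if all its A$_\infty$ deformations are trivial. We call a deformation \emph{normalised} if the cochains $m_i$ are normalised for $i\geq3$.

\begin{lemma}\label{lem:ainfty}
\leavevmode
\begin{enumerate}
\item\label{it:trivial} If a trivial A$_\infty$ deformation has a single higher product $m_r$, then $m_r$ is a Hochschild coboundary.
\item\label{it:unique} Two normalised A$_\infty$ deformations which agree on all tensors of arrows are A$_\infty$-isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:trivial} Let $b_2$ and $b_r$ be the coderivations of the bar coalgebra given by $m_2$ and $m_r$. Triviality means that $b_2+b_r=F^{-1}b_2F$ for a coalgebra automorphism $F$. After composing with an automorphism of $\K$, the linear part of $F$ is the identity. In characteristic $0$ we can then write $F=\exp\theta$ for a coderivation $\theta$ with components of arity $\geq2$. So
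\[
b_r=-[\theta,b_2]+\tfrac12[\theta,[\theta,b_2]]-\dotsb .
\]
The component of lowest arity on the right is a component of $-[\theta,b_2]$, and hence a coboundary.

\ref{it:unique} Suppose that $(m_j)$ and $(m'_j)$ agree on tensors of arrows and that $m_j=m'_j$ for $j<i$, where $i\geq3$. Then $m_i-m'_i$ is a cocycle. It has degree $2-i$ and vanishes on tensors of arrows, so it takes values in $\K_{\geq3}$. By \eqref{eq:koszul} we have $\HH^2_{i-2}(\K,\K_{\geq3})=0$. So $m_i-m'_i$ is the coboundary of a normalised cochain $f$ of arity $i-1$ with values in $\K_{\geq3}$.

Transport $(m_j)$ along the A$_\infty$ isomorphism with components $\mathrm{id}$ and $\pm f$. With the right sign, the new structure agrees with $(m'_j)$ for $j\leq i$. Its values on tensors of arrows have not changed: when the equations for an A$_\infty$ morphism are evaluated on arrows, each value of $f$ that occurs has degree $1$ or $2$ and so is zero. Now iterate. The composite of the isomorphisms stabilises in each arity.
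\end{proof}

\section{\texorpdfstring{The A$_\infty$ deformation of $\K_m^n$}{The A-infinity deformation}}

\begin{theorem}\label{thm:main}
For all $m,n\geq2$ the space $\HH^2_{2mn-6}(\K_m^n,\K_m^n)$ has dimension $1$.
\end{theorem}

We prove the upper bound in \S\ref{sec:upper} and construct a nonzero class in \S\S\ref{sec:cocycle}--\ref{sec:nontrivial}.

\subsection{The upper bound}\label{sec:upper}

By Remark \ref{rem:field} we may take $\Bbbk=\CC$. Proposition \ref{prop:dual} tells us to study \eqref{eq:P} in degree $6$.

\begin{lemma}\label{lem:key}
Let $\xi,\eta\in\ker\pi$ have degrees $4$ and $2$ and satisfy $[c_1,\xi]=[c_2,\eta]$. Then $(\xi,\eta)$ is a scalar multiple of the solution $([c_2,e\otimes e],[c_1,e\otimes e])$.
\end{lemma}

\begin{proof}
The $H$-bimodule $P_0$ is the direct sum of the bigraded bimodules $eAe_\lambda\otimes_\CC e_\lambda Ae$. In the summand for $\lambda$, both degrees lie in $\ell(\lambda)+2\mathbb Z_{\geq0}$. So only the summands with $\ell(\lambda)\leq2$ contribute to $\xi$, and
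\[
\eta=t\,c_1\otimes e+t'\,e\otimes c_1+t''\,y\otimes x\qquad\text{with }t,t',t''\in\CC.
\]

The $\sigma_1$-component of $\xi$ is $u\otimes x+y\otimes v$, with $u$ and $v$ of degree $3$. In bidegrees $(3,3)$ and $(5,1)$ the equation reads
\[
u\otimes xc_1=c_1y\otimes v,\qquad c_1u=t''c_2y .
\]
Both $xc_1$ and $c_1y$ are nonzero by Lemma \ref{lem:nonzero}\,\ref{it:lefschetz}. So $u=s\,c_1y$ and $v=s\,xc_1$ for a scalar $s$, and $(s\,c_1^2-t''c_2)y=0$. Lemma \ref{lem:nonzero}\,\ref{it:hy} gives $s=t''=0$. Hence the $\sigma_1$-components of $\xi$ and $\eta$ vanish.

Now $\pi(\eta)=0$ gives $\eta=t[c_1,e\otimes e]$. After subtracting $t$ times the stated solution, we have $\eta=0$ and $[c_1,\xi]=0$, and we must show that $\xi=0$.

If $\ell(\lambda)=2$, the $\lambda$-component of $\xi$ is a multiple of $u_\lambda\otimes v_\lambda$. It vanishes because $c_1u_\lambda\otimes v_\lambda\neq0$. We are left with
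\[
\xi=h\otimes e+s'c_1\otimes c_1+e\otimes h'\qquad\text{with }h,h'\in H_4,\ s'\in\CC .
\]
Bidegrees $(4,2)$ and $(2,4)$ of $[c_1,\xi]=0$ give $h=h'=s'c_1^2$. Then $0=\pi(\xi)=3s'c_1^2$, so $\xi=0$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\dim\HH^2_{2d-6}(\K,\K)\leq1$.
\end{proposition}

\begin{proof}
Let $T$ be the space of triples $(\zeta,\xi,\eta)\in P_2\times P_1\times P_1$ of degrees $6,4,2$ with
\[
\partial\zeta=[c_1,\xi]-[c_2,\eta].
\]
The bimodule $P_1$ lives in even degrees $\geq2$, and $[c_1^2,\eta]=[c_1,c_1\eta+\eta c_1]$. So every element of degree $6$ in $[H,P_1]$ has the form of the right-hand side. Hence sending a triple to the class of $\zeta$ maps $T$ onto the second homology of $P_\bullet/[H,P_\bullet]$ in degree $6$.

For each triple, $(\partial\xi,\partial\eta)$ satisfies the hypotheses of Lemma \ref{lem:key}. So the triples with $\partial\xi=\partial\eta=0$ form a subspace of codimension at most $1$ in $T$. For such a triple, exactness of \eqref{eq:P} gives $\xi=\partial\xi'$ and $\eta=\partial\eta'$. Then $\zeta-[c_1,\xi']+[c_2,\eta']$ is a cycle in $P_2$, hence a boundary, and the class of $\zeta$ is zero. Proposition \ref{prop:dual} completes the proof.
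\end{proof}

\subsection{The cocycle}\label{sec:cocycle}

Let $\Bbbk$ again be any field of characteristic $0$, and put $r=2d-4$. Choose a descending chain from $\sigma_1$ to $\omega$ and an ascending chain from $\omega$ to $\sigma_4$. Their lengths are $d-1$ and $d-4$. Followed by the arrow $g$, they form a closed path of length $r$,
\[
w=\alpha_1\dotsb\alpha_r=(\sigma_1\to\dotsb\to\omega\to\dotsb\to\sigma_4\xrightarrow{\,g\,}\sigma_1),
\]
which avoids $\sigma_0$.

\begin{proposition}\label{prop:cocycle}
There is a normalised Hochschild cocycle $\Phi$ of arity $r$ and degree $2-r$ such that
\begin{equation}\label{eq:formula}
\Phi(\alpha_1\otimes\dotsb\otimes\alpha_r)=xy,\qquad\Phi=0\ \text{ on all other tensors of arrows}.
\end{equation}
It takes values in $\K e\K$ and vanishes whenever an argument lies in $\K e\K$.
\end{proposition}

\begin{proof}
Put $B=\K/\K e\K$ and $N=\K xy\K\subset\K e\K$. Since $e\K e=\Bbbk e$, we have $eN=Ne=0$, so $N$ is a $B$-bimodule.

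We first show that $\HH^3_{r-2}(B,N_{\geq3})=0$. We have $N_3\subset\K_2y+x\K_2$. By Lemma \ref{lem:diagrams}\,\ref{it:top}, $e_\lambda N_3e_\mu$ vanishes unless $\{\lambda,\mu\}=\{\sigma_1,\sigma_4\}$. In that case $e_\lambda A_{2d-3}e_\mu=0$ by Lemma \ref{lem:dualA} and Remark \ref{rem:field}. So $\HH^3_{r-2}(\K,N_{\geq3})=0$ by \eqref{eq:koszul}.

To pass from $\K$ to $B$, note that $\K e\K$ is a heredity ideal by Theorem \ref{thm:BS}. Hence the natural map $\Ext_B^*(L,L')\to\Ext^*_\K(L,L')$ is bijective for all $B$-modules $L,L'$ \cite{DR89}. For simple $L$ and $L'$ this says that pulling back Hochschild cochains from $B$ to $\K$ is a quasi-isomorphism when the coefficients are the simple bimodule $\Hom_\Bbbk(L,L')$. By the five lemma the same holds for all finite-dimensional graded $B$-bimodules, and in particular for $N_{\geq3}$. This proves the vanishing.

The arrows other than $x$ and $y$ form a basis of $B_1$, and $w$ contains neither $x$ nor $y$. So we can define a cochain $\Phi_0\colon B_{>0}^{\otimes r}\to N$ by \eqref{eq:formula} on tensors of arrows and by zero on tensors of degree $>r$. Its coboundary has arity $r+1$ and degree $2-r$, so it is a cocycle with values in $N_{\geq3}$. It is therefore also the coboundary of a cochain $\Phi_1\colon B_{>0}^{\otimes r}\to N_{\geq3}$ of degree $2-r$. For degree reasons $\Phi_1$ vanishes on tensors of arrows. Take $\Phi$ to be the pullback of $\Phi_0-\Phi_1$ to $\K$.
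\end{proof}

\subsection{Nontriviality}\label{sec:nontrivial}

\begin{proposition}\label{prop:lower}
The class of $\Phi$ in $\HH^2_{2d-6}(\K,\K)$ is nonzero.
\end{proposition}

\begin{proof}
The restriction of $\Phi$ to $I_r$ is the rational cochain $w\otimes xy\in C^2_{2d-6}(\K)$, so by Remark \ref{rem:field} we may take $\Bbbk=\CC$. Under \eqref{eq:symmetric} this cochain is the map
\[
\varphi\colon R\to A,\qquad\varphi(\rho)=\langle xy,\rho\rangle\,w .
\]
Suppose that $\varphi=\delta\psi$ for some $\psi\colon\Bbbk Q_1\to A$. Extend $\psi$ to an $S$-linear derivation $\Bbbk Q\to A$. By \eqref{eq:delta} we have $\psi|_R=\varphi$. Since $R$ vanishes in $A$, it follows that $\psi(u\rho v)=u\varphi(\rho)v$ for all paths $u,v$ and all $\rho\in R$.

Define a linear map $\Psi\colon e\,\Bbbk Q_6\,e\to H$ by $\Psi(yxy\,v)=ywv$ for paths $v$ of length $3$, and by zero on paths which do not begin with $yxy$. We claim that
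\begin{equation}\label{eq:claim}
\Psi(u\rho v)=u\varphi(\rho)v
\end{equation}
whenever $\rho\in e_\lambda Re_\mu$ and $u,v$ are paths of total length $4$ from $\sigma_0$ to $\lambda$ and from $\mu$ to $\sigma_0$. If $u$ has length $1$, then $u=y$ and \eqref{eq:claim} holds by definition. In all other cases both sides vanish, as we now check using $e_4A_2e=0$.

The right-hand side vanishes unless $\lambda=\mu=\sigma_1$. By parity, $u$ then has length $3$ and $v=x$. But $wx=0$, because $w$ ends with $g$ and $gx\in e_4A_2e$. For the left-hand side there are three cases.
\begin{itemize}
\item If $u$ has length $0$, then $yx$ does not occur in $\rho$, by \eqref{eq:eR}.
\item If $u$ has length $2$, we may assume that $u=yx$ and $\rho\neq0$. Then $\mu=\sigma_4$ by \eqref{eq:eR}, so $v=0$ in $A$ and $\Psi(u\rho v)\in Av=0$.
\item If $u$ has length $\geq3$, then $\Psi(u\rho v)\in A\rho v=0$.
\end{itemize}
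This proves \eqref{eq:claim}. Hence $\psi$ and $\Psi$ agree on every element of $e\,\Bbbk Q_6\,e$ which is zero in $A$.

Let $z$ be the path $\sigma_1\to\sigma_2\to\sigma_1$, and consider the closed paths $f=yx$ and $h=yzx$ at $\sigma_0$. As $H$ is commutative, $fh-hf$ is zero in $A$. Moreover $\psi(f)$ and $\psi(h)$ lie in $H$, so
\[
ywzx=\Psi(fh-hf)=\psi(fh-hf)=[\psi(f),h]+[f,\psi(h)]=0 .
\]
The path $ywzx$ ends with $\sigma_4\to\sigma_1\to\sigma_2\to\sigma_1\to\sigma_0$. By \eqref{eq:square} it remains zero in $A$ when this end is replaced by $\sigma_4\to\sigma_3\to\sigma_2\to\sigma_1\to\sigma_0$. The resulting path is a descending chain from $\sigma_0$ to $\omega$ followed by an ascending chain back to $\sigma_0$. This contradicts Lemma \ref{lem:nonzero}\,\ref{it:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:upper} and \ref{prop:lower}.
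\end{proof}

\begin{corollary}\label{cor:main}
Let $m,n\geq2$. Setting $m_{2mn-4}=\Phi$ and $m_i=0$ for $i\neq2,\,2mn-4$ defines a nontrivial A$_\infty$ deformation of $\K_m^n$. In particular, $\K_m^n$ is not intrinsically formal. Up to A$_\infty$ isomorphism, this is the only normalised deformation whose sole nonzero higher product of arrows is
\[
m_{2mn-4}(\alpha_1\otimes\dotsb\otimes\alpha_{2mn-4})=xy .
\]
\end{corollary}

\begin{proof}
Besides associativity, the A$_\infty$ identities impose conditions in arities $r+1$ and $2r-1$. The first says that $\Phi$ is a cocycle. In each term of the second, a value of $\Phi$ is an argument of $\Phi$, so the term is zero by Proposition \ref{prop:cocycle}. The deformation is nontrivial by Proposition \ref{prop:lower} and Lemma \ref{lem:ainfty}\,\ref{it:trivial}. Uniqueness is Lemma \ref{lem:ainfty}\,\ref{it:unique}.
\end{proof}

\begin{remark}[The case $\K_2^2$]
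For $m=n=2$ we have $\omega=\sigma_4$, and we may take
\[
w=(\sigma_1\to\sigma_2\to\sigma_3\to\sigma_4\to\sigma_1).
\]
Then $m_4$ sends these four arrows to $xy$. This is the deformation of $\K_2^2$ drawn in \cite[\S5.1]{BW}.
\end{remark}

\end{document}
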